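\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
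\newcommand{\wt}{\widetilde}

\title[Scalar curvature at infinity without spin]
{Optimal obstructions to positive scalar curvature at infinity without a spin assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chow proved Gromov's conjecture that a manifold with spin universal cover has no complete metric of uniformly positive scalar curvature if it satisfies a relative $K$-area condition or a relative cohomological condition at infinity. We remove the spin assumption and find the optimal conclusion in both cases. The $K$-area condition excludes a bound $\Sc\geq\kappa(r)>0$ near infinity exactly when the equation $y''+\frac{n}{4(n-1)}\kappa y=0$ is oscillatory. In dimension $n\geq4$, the cohomological condition excludes even nonnegative scalar curvature outside a compact set. The proofs use $\mu$-bubbles, least area walls and a reflection group to reduce to OpenAI's rational inessentiality theorem, which we adapt to proper actions.
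\end{abstract}

\maketitle

\section{Introduction}

Gromov attaches two obstructions to positive scalar curvature to a compact subset $K$ of an oriented $n$-manifold $U$ \cite[\S4.7]{Gromov}. We label them as in \cite{Chow} and add a third, which makes sense in every dimension. A closed connected oriented manifold $N^n$ is \emph{rationally essential} if $[N]$ has nonzero image in $H_n(\pi_1N;\Q)$.
\begin{enumerate}[leftmargin=2.8em]
\item[(K)] $n$ is even, and the relative $K$-area of $U$ with respect to $U\setminus K$ is infinite.
\item[(H)] $n=2k$, and there is $h\in H^2(U,U\setminus K;\R)$ with $h^k\ne0$ whose pullback to the universal cover $p:\wt U\to U$ vanishes in $H^2(\wt U,\wt U\setminus p^{-1}K;\R)$.
\item[(E)] For every compact smooth domain $\Omega\subset U$ with $K\subset\Int\Omega$, some component of the double $D\Omega$ is rationally essential.
\end{enumerate}
We shall see that (K) and (H) each imply (E).

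Fix a connected oriented manifold $X$ of dimension $n\geq2$, an open set $X^\circ$ such that $X\setminus X^\circ$ is compact, and compact sets $X_i^\circ\subset X^\circ$ tending to infinity in $X$. Suppose that the pairs $(X^\circ,X_i^\circ)$ all satisfy (K), or all satisfy (H). Chow \cite[Theorem~1.1]{Chow} proved Gromov's Conjecture~6a: if the universal cover of $X$ is spin, then no complete metric on $X$ has $\Sc\geq\sigma>0$. Our main theorem has no spin assumption and a stronger conclusion.

\begin{theorem}\label{thm:main}
Let $g$ be a complete metric on $X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item Suppose that each pair $(X^\circ,X_i^\circ)$ satisfies \textup{(K)}, \textup{(H)} or \textup{(E)}. Let $r:X\to[0,\infty)$ be proper and $1$-Lipschitz, and let $\kappa>0$ be a continuous function such that the solutions of
\begin{equation}\label{eq:ode}
 y''+\frac{n}{4(n-1)}\,\kappa\,y=0
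\end{equation}
have arbitrarily large zeros. Then the set $\{\Sc_g<\kappa(r)\}$ is unbounded. In particular,
\[
 \liminf_{r\to\infty}r^2\Sc_g\leq\frac{n-1}{n}.
\]
\item Suppose that $n\geq4$ and that each pair satisfies \textup{(H)}. Then the set $\{\Sc_g<0\}$ is unbounded.
\end{enumerate}
\end{theorem}

Part (i) is optimal under (K) and (E), and under (H) when $n=2$: it fails on $\R^2\times\T^{n-2}$ for every smooth $\kappa>0$ for which \eqref{eq:ode} is not oscillatory (Proposition~\ref{prop:sharp}). The proofs also give the next two results. The first removes the spin assumption from Gromov's Theorems~5a and~5b.

\begin{theorem}\label{thm:local}
Let $U$ be connected, and let $(U,K)$ satisfy \textup{(K)}, \textup{(H)} or \textup{(E)}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.8em]
\item $U$ has no complete metric with $\Sc>0$.
\item If the $R$-neighborhood $B_R(K)$ is relatively compact for some metric on $U$, then $\inf_{B_R(K)}\Sc\leq(n-1)\pi^2/(nR^2)$. The constant is optimal under \textup{(K)}.
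\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sums}
Let $n\geq4$. Suppose that $X$ contains compact domains tending to infinity, each diffeomorphic to a rationally essential closed manifold with an open ball removed. Then no complete metric on $X$ has $\Sc\geq0$ outside a compact set.
\end{theorem}

The earlier results on (K) and (H) use the Dirac operator; see \cite{CZ,Zhang,Chow} and the references there. So do the obstructions for finite volume ends in \cite{Lott} and for infinite connected sums of bounded geometry in \cite{deLima}. Wang and Zhu \cite{WZ1,WZ2} proved that a complete metric with $\Sc>0$ and $\liminf r^2\Sc>(n-1)/n$ can be replaced by one with $\Sc\geq1$. For everywhere positive scalar curvature and a spin universal cover, the last inequality in (i) therefore follows from their work and Chow's. In dimensions four to seven, they also observed that a minimizing $\mu$-bubble makes the conformal Robin form positive \cite{WZ1}. Section~\ref{sec:double} is a one-sided version of that observation, extended to singular $\mu$-bubbles.

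In place of index theory we use OpenAI's preprint \cite{OpenAI} on closed manifolds. We take two statements from it without proof, Theorems~\ref{thm:OA} and~\ref{thm:data}. Appendix~\ref{app:proper} adapts its method to actions with fixed points.

Two difficulties stand between the closed case and Theorem~\ref{thm:main}. First, one must produce a closed manifold of positive scalar curvature from a piece of $X$, although $\mu$-bubbles can be singular when $n\geq8$. We raise the prescribed mean curvature near the singular set until that set can be rounded off. Second, in part (ii) there is no long neck between $X_i^\circ$ and the compact region where the curvature may be negative, and this region cannot be shielded. We separate the sets $X_i^\circ$ by least area walls, in the spirit of \cite{JR}. For some $i$, the chamber between the walls enters the bad region only in thin slabs. We cut these slabs off at the angle $\pi/3$ and reflect, using the constructions of Gromov \cite{Billiards} and Davis \cite{Davis}. The cut destroys classes of a cylinder such as $\T^{n-1}\times[0,1]$, but it preserves a product of two relative classes. This is where $n\geq4$ enters.

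Section~\ref{sec:double} contains the doubling theorem and its consequences under (E). Section~\ref{sec:K} treats (K), and Section~\ref{sec:H} treats (H). Appendix~\ref{app:smooth} contains two smoothing lemmas, and Appendix~\ref{app:proper} the theorem on proper actions.

\section{A doubling theorem}\label{sec:double}

The mean curvature $H$ is a trace, taken with respect to the outward normal, so that balls have $H>0$. Put $a=n/(n-1)$. For $n\geq3$ put $b=4(n-1)/(n-2)$, so that $a=2-4/b$. For $n=2$, let $b$ be a sufficiently large constant. On a compact domain $\Omega$ define
\[
 Q_P(\varphi)=\int_\Omega\bigl(b|\nabla\varphi|^2+P\varphi^2\bigr)+2\int_{\partial\Omega}H\varphi^2 .
\]

\subsection{Setup and statement}

\begin{setup}\label{setup}
Let $K$ be a compact subset of a Riemannian $n$-manifold $U$. We assume the following data.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=3.4em]
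\item A $1$-Lipschitz function $\rho:U\to\R$, proper over a neighborhood of an interval $[\alpha,\beta]$, with $\rho(K)\subset(\alpha,\beta)$.
\item A smooth function $P$ on $U$ and a continuous function $\kappa>0$ on $\R$ with $P\geq\kappa(\rho)$.
\item A smooth function $\Psi:(\alpha,\beta)\to[0,\infty)$ which vanishes near $\rho(K)$, tends to $\infty$ at both ends, and satisfies $2|\Psi'|\leq(1-\epsilon)(\kappa+a\Psi^2)$ for some $\epsilon>0$.
\end{enumerate}
\end{setup}

\begin{theorem}\label{thm:double}
In Setup~\ref{setup}, there is a compact smooth domain $\Omega\subset U$ with $K\subset\Int\Omega$ on which $Q_P$ is positive definite. If $P=\Sc$, then $D\Omega$ admits a metric of positive scalar curvature.
\end{theorem}

\subsection{Almost minimizers}

A set $E$ is an \emph{almost minimizer} with constants $\Lambda,r_0$ if $\Per(E;B)\leq\Per(E';B)+\Lambda r^n$ whenever $B$ is a ball of radius $r\leq r_0$ and $E\triangle E'\Subset B$. We take the open representative of $E$. Minimizers with bounded prescribed mean curvature and smooth obstacles are examples. The following facts are standard \cite{Tamanini,Maggi}.
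\begin{enumerate}[label=\textup{(R\arabic*)},leftmargin=3.4em]
\item Almost minimizers with fixed constants satisfy uniform density estimates and form a compact family. Their boundaries converge in the Hausdorff sense, and in $C^1$ near regular points of the limit. Blow-ups are minimizing. The singular set is closed and has dimension at most $n-8$.
\item A minimizing boundary in $\R^n$ which touches a hyperplane from one side equals that hyperplane. Hence a point of $\partial E$ touched from one side by a $C^1$ hypersurface is regular.
\item Suppose that $\partial E$ lies on one side of a fixed smooth closed hypersurface $Y$. There are $0<\delta_1\ll r_1$, depending only on $Y$, the ambient metric, $\Lambda$ and $r_0$, with the following property. Let $x\in\partial E$ be within $\delta_1$ of $Y$. In the cylinder of radius and height $r_1$ over the foot point of $x$, the set $\partial E$ is a single graph over $Y$, with slope at most $1/100$ and a uniform H\"older bound on its gradient.
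\end{enumerate}
Fact (R3) follows from (R1) and (R2) by blowing up.

\begin{lemma}\label{lem:porous}
Let $\mathcal S$ be the union of the singular sets of a nested family of almost minimizers in a fixed compact region, with fixed constants. The volume of the $r$-neighborhood of $\mathcal S$ tends to zero as $r\to0$, uniformly in the family.
\end{lemma}

\begin{proof}
We claim that, for a uniform $\theta>0$, every ball of radius $s\leq r_0$ contains a ball of radius $\theta s$ that misses $\mathcal S$. Otherwise there are families and balls in which $\mathcal S$ becomes dense after rescaling to unit size. Choose members $E_j$ whose boundaries meet the concentric ball of half the radius. A subsequence converges to some $E$, which has a regular boundary point $y$ in the limit ball. Choose members $E_j'$ with singular points tending to $y$. By (R1), a subsequential limit $E'$ is singular at $y$. Since $E'\subset E$ or $E\subset E'$, this contradicts (R2).

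Now subdivide coordinate cubes repeatedly. By the claim, a fixed fraction of the subcubes misses $\mathcal S$ at each stage. The volume is therefore $O(r^\gamma)$ for some $\gamma>0$.
\end{proof}

\subsection{Proof of the doubling theorem}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
\emph{Step 1: the variational problem.}
Replace $\rho$ by a close smooth approximation with gradient at most $1+\epsilon/4$ \cite{Azagra}. After adding a small constant, $\alpha$ and $\beta$ are regular values. Put $\psi=\Psi(\rho)$ and $M=\rho^{-1}[\alpha+\theta,\beta-\theta]$. For small $\theta>0$,
\begin{equation}\label{eq:psi}
 H_{\partial M}+\psi>0\ \text{ on }\partial M,\qquad
 P+(2-4/b)\psi^2-2|d\psi|>0\ \text{ on }M.
\end{equation}
Choose a compact smooth neighborhood $K'\subset\Int M$ of $K$ near which $\psi=0$. Choose a smooth $h_0\geq-\psi$ which equals $-\psi$ on $\supp\psi$ and near $\partial M$, and which exceeds $H_{\partial K'}$ on $\partial K'$.

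For smooth $h$, let $E_h$ be the largest minimizer of $\Per(E)-\int_Eh$ among the sets with $K'\subset E\subset M$. Submodularity of the perimeter shows that $E_h$ exists and increases with $h$. For uniformly bounded $h$, these sets are almost minimizers with uniform constants. By (R3), their singular sets stay a definite distance from $\partial M$.

\emph{Step 2: positive mean curvature near the singular set.}
Fix $A>\max\psi$. Cover $M$ by finitely many balls $B_l$ of small radius $r$. Choose cutoffs $0\leq\eta_l\leq1$ equal to $1$ on $B_l$ and supported in $2B_l$. For a set $I$ of indices, put $\eta_I=1-\prod_{l\in I}(1-\eta_l)$. Start with $I=\varnothing$, and repeatedly add to $I$ every $l$ such that $B_l$ meets the singular set of $E_{h_0+A\eta_I}$.

This process stops, and the minimizers occurring in it are nested. Let $\eta$ be the final cutoff, $h=h_0+A\eta$ and $E=E_h$, and let $S$ be the singular set of $\partial E$. Then $\eta=1$ near $S$. By Lemma~\ref{lem:porous}, $|\supp\eta|\to0$ as $r\to0$, and for small $r$ we have $\eta=0$ near $\partial M$. The maximum principle keeps $\partial E$ away from $\partial K'$ and $\partial M$. Thus $\partial E\setminus S$ is smooth with $H=h$. In particular,
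\begin{equation}\label{eq:H}
 H\geq-\psi\ \text{ on }\partial E\setminus S,\qquad H>0\ \text{ near }S.
\end{equation}

\emph{Step 3: a trace inequality.}
Let $f\geq0$ be smooth and vanish on $K'$. Compare $E$ with $E\cap\{f<t\}$ and integrate over $t>0$. The coarea formula gives
\begin{equation}\label{eq:trace}
 \int_{\partial E}f\leq\int_E\bigl(|\nabla f|+hf\bigr).
\end{equation}
The Sobolev inequality for the $BV$ function $f1_E$, together with \eqref{eq:trace}, yields
\[
 \int_E\eta f\leq|\supp\eta|^{1/n}\,\|f\|_{L^{n/(n-1)}(E)}
 \leq C|\supp\eta|^{1/n}\int_E\bigl(|\nabla f|+f\bigr),
\]
with $C$ independent of $r$. Take $f=\psi\varphi^2$, so that $h_0f=-\psi^2\varphi^2$. As $r\to0$, we obtain
\begin{align*}
 &\int_E\bigl(b|\nabla\varphi|^2+P\varphi^2\bigr)-2\int_{\partial E}\psi\varphi^2\\
 &\quad\geq\int_E\Bigl(b|\nabla\varphi|^2-4\psi|\varphi||\nabla\varphi|+(P+2\psi^2-2|d\psi|)\varphi^2\Bigr)-o(1)\|\varphi\|_{H^1(E)}^2 .
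\end{align*}
By \eqref{eq:psi}, the last integrand is a positive definite form in $(|\varphi|,|\nabla\varphi|)$, uniformly on $M$. Hence we can fix $r$ and $c>0$ such that
\begin{equation}\label{eq:coercive}
 \int_E\bigl(b|\nabla\varphi|^2+P\varphi^2\bigr)-2\int_{\partial E}\psi\varphi^2\geq c\|\varphi\|_{H^1(E)}^2 .
\end{equation}
This extends to all $\varphi\in H^1(E)$, with the trace taken on $\partial E\setminus S$. Indeed, we can truncate $\varphi$ and then cut it off near $S$, which has zero capacity.

\emph{Step 4: smoothing.}
Lemma~\ref{lem:smooth} gives smooth domains $\Omega_j\subset\overline E$ which converge smoothly to $\overline E$ away from $S$ and have $H>0$ in a fixed neighborhood of $S$. They contain $K'$ for large $j$. By \eqref{eq:H}, there is a fixed cutoff $0\leq\zeta\leq1$, vanishing near $S$, such that $H\geq-(\psi+o(1))\zeta$ on $\partial\Omega_j$.

Suppose that, along a subsequence, $Q_P(\varphi_j)\leq0$ with $\|\varphi_j\|_{H^1(\Omega_j)}=1$. Then
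\[
 \min\{b,\min_MP\}\leq\int_{\Omega_j}\bigl(b|\nabla\varphi_j|^2+P\varphi_j^2\bigr)
 \leq2\int_{\partial\Omega_j}(\psi+o(1))\zeta\varphi_j^2 .
\]
A further subsequence converges weakly, away from $S$, to some $\varphi\in H^1(E)$, and the traces converge in $L^2$ on $\supp\zeta$. Thus $\varphi\neq0$ and the left side of \eqref{eq:coercive} is nonpositive, a contradiction. So we can take $\Omega=\Omega_j$ for large $j$.

For $n\geq3$, the last assertion is Lemma~\ref{lem:reflect}. For $n=2$, locally constant test functions show that every component of $\Omega$ has positive Euler characteristic.
\end{proof}

\subsection{The long-neck estimate}\label{sec:neck}

To construct $\Psi$, set it equal to zero on an interval around $\rho(K)$, and continue it increasingly in both directions by the equation
\begin{equation}\label{eq:riccati}
 2|\Psi'|=(1-\epsilon)(\kappa+a\Psi^2).
\end{equation}
Since $\kappa>0$, both branches blow up in finite time. A slight smoothing gives (S3), with $\epsilon/2$ in place of $\epsilon$.

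If $U$ is complete and connected, we can take $\rho$ to be the distance from a point. Any positive $P$ then satisfies (S2) for some $\kappa$. This proves the following.

\begin{proposition}\label{prop:complete}
Let $P>0$ be a smooth function on a complete connected manifold. Every compact set lies in the interior of a compact smooth domain on which $Q_P$ is positive definite.
\end{proposition}

\begin{theorem}[{\cite[Theorem~1.1]{OpenAI}}]\label{thm:OA}
A closed connected oriented smooth manifold of dimension at least two with positive scalar curvature is not rationally essential.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main}(i) and~\ref{thm:local} under \textup{(E)}]
By Theorems~\ref{thm:double} and~\ref{thm:OA}, condition (E) is incompatible with Setup~\ref{setup} for $P=\Sc$. Theorem~\ref{thm:local}(a) follows as above. For (b), suppose that $\sigma=\inf_{B_R(K)}\Sc>\pi^2/(aR^2)$. Take $U=B_R(K)$, $\rho=\dist(\cdot,K)$ and $\kappa=\sigma$. The solution of \eqref{eq:riccati} blows up after time $\pi/((1-\epsilon)\sqrt{a\sigma})$, which is less than $R$ for small $\epsilon$. So Setup~\ref{setup} holds, a contradiction.

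For Theorem~\ref{thm:main}(i), suppose that $\Sc\geq\kappa(r)$ on $U=\{r>r_0\}\subset X^\circ$. Choose $R$ such that a nonzero solution of \eqref{eq:ode} has two zeros in $(r_0,R)$. For small $\epsilon$, the same holds for $y''+(1-\epsilon)^2a\kappa y/4=0$. By Sturm's separation theorem, the solution of this equation with $y(R)=1$ and $y'(R)=0$ has a last zero $\alpha\in(r_0,R)$. The function
\[
 \Psi=\frac{2y'}{(1-\epsilon)ay}
\]
solves \eqref{eq:riccati} on $(\alpha,R]$, vanishes at $R$ and blows up at $\alpha$. Choose $i$ with $K=X_i^\circ\subset\{r>R\}$. Continue $\Psi$ by zero past $r(K)$, and then by \eqref{eq:riccati}. This gives Setup~\ref{setup} with $\rho=r$, a contradiction.

The last assertion of (i) follows because \eqref{eq:ode} is oscillatory for $\kappa(r)=C(1+r)^{-2}$ when $C>(n-1)/n$.
\end{proof}

\begin{lemma}\label{lem:hypersurface}
Let $Y\subset U$ be a closed oriented hypersurface. If some map $U\to\T^{n-1}$ has nonzero degree on $Y$, then $(U,Y)$ satisfies \textup{(E)}.
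\end{lemma}

\begin{proof}
Pull back the generators of $H^1(\T^{n-1})$ to $D\Omega$ by the folding map. Multiply them with the class dual to the copy of $Y$ in one half. The result is a nonzero product of $n$ classes of degree one, and such classes come from the fundamental group.
\end{proof}

\section{Proof under the relative $K$-area assumption}\label{sec:K}

Condition (K) provides, for every $\epsilon>0$, Hermitian bundles $E_0,E_1\to U$ with unitary connections of curvature at most $\epsilon$. Outside $K$ they are flat and are identified by a parallel unitary isomorphism. Moreover, some Chern number of $E_1-E_0$ is nonzero. As in \cite[proof of Lemma~3.1]{Chow}, this gives positive integers $j_\ell$ with
\begin{equation}\label{eq:chern}
 \int_U\prod_\ell\bigl(\ch_{j_\ell}(E_1)-\ch_{j_\ell}(E_0)\bigr)\neq0.
\end{equation}
The next lemma is known \cite{CGM,Hunger}; we recall its proof.

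\begin{lemma}\label{lem:flat}
Let $N$ be a closed connected Riemannian manifold. There is $\epsilon>0$ such that every Hermitian bundle on $N$ with a unitary connection of curvature at most $\epsilon$ has its Chern character in the image of $H^*(\pi_1N;\R)$.
\end{lemma}

\begin{proof}
The kernel of $H_*(N;\R)\to H_*(\pi_1N;\R)$ dies in a finite simplicial complex $N'$ obtained from $N$ by attaching cells of dimension at least three. It suffices to extend the bundle $E$ to $N'$. Choose a piecewise smooth retraction onto $N$ of the union of $N$ and the $2$-skeleton of $N'$. Parallel transport along the images of the edges gives unitaries $u_{vw}$ with $\|u_{vx}u_{xw}-u_{vw}\|\leq C\epsilon$ on each simplex. Here $C$ does not depend on $E$.

In barycentric coordinates $t_v$, the self-adjoint block matrix $p=(\sqrt{t_vt_w}\,u_{vw})$ satisfies $\|p^2-p\|\leq C\epsilon$. Its spectral projection near $1$ defines a bundle on $N'$. Over $x\in N$, embed $E_x$ by $e\mapsto(\sqrt{t_v}\,\tau_{vx}e)_v$, where $\tau_{vx}$ is parallel transport along the segment from $x$ to $v$. The projection onto the image is $C\epsilon$-close to $p(x)$. So the new bundle restricts to $E$ when $\epsilon$ is small.
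\end{proof}

\begin{proposition}
Condition \textup{(K)} implies \textup{(E)}.
\end{proposition}

\begin{proof}
Given $\Omega$, fix a metric on $D\Omega$ and a smooth folding map $D\Omega\to\Omega$. Let $\widehat E_0$ be the pullback of $E_0$. Let $\widehat E_1$ be the pullback of $E_1$ on the first half and of $E_0$ on the second, glued by the parallel isomorphism. Both bundles have curvature at most $C\epsilon$. The form $\ch(\widehat E_1)-\ch(\widehat E_0)$ is the pullback of $\ch(E_1)-\ch(E_0)$ on the first half and is zero on the second. For small $\epsilon$, Lemma~\ref{lem:flat} and \eqref{eq:chern} show that some component of $D\Omega$ is rationally essential.
\end{proof}

This proves the assertions under (K). We next verify their optimality. The metrics below are the standard warped products; compare \cite{WZ1}.

\begin{proposition}\label{prop:sharp}
Let $\kappa>0$ be smooth, and suppose that \eqref{eq:ode} is not oscillatory. Then Theorem~\ref{thm:main}\textup{(i)} fails for $\kappa$ on $X=\R^2\times\T^{n-2}$. Here the pairs satisfy \textup{(E)} for every $n$, \textup{(K)} for even $n$, and \textup{(H)} for $n=2$. The constant in Theorem~\ref{thm:local}\textup{(b)} is optimal under \textup{(K)}.
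\end{proposition}

\begin{proof}
Consider the pair $(\T^{n-1}\times J,\T^{n-1}\times I)$, where $I$ is a compact subinterval of an open interval $J$. It satisfies (E) by Lemma~\ref{lem:hypersurface}, and (H) if $n=2$. For even $n$, choose a degree one map $\T^{n-1}\times J\to S^n$ which is constant outside $\T^{n-1}\times I$. Regard it as a map on the cover which unwraps each circle $l$ times. There it contracts areas by a factor $O(1/l)$. Pull back a bundle with nonzero top Chern character, and push it forward to $\T^{n-1}\times J$. Do the same with the trivial bundle of equal rank. Letting $l\to\infty$ proves (K).

The metric $dr^2+y(r)^{4/n}g_{\T^{n-1}}$ has scalar curvature $-\frac{4(n-1)}ny''/y$. If \eqref{eq:ode} is not oscillatory, it has a solution which is positive for large $r$. This gives a complete metric on the end of $X$ with $\Sc=\kappa(r)$. Finally, $y=\cos(nr/2)$ on $J=(-\pi/n,\pi/n)$ gives $\Sc=n(n-1)$. Shrinking $I$ to $\{0\}$ proves the last assertion.
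\end{proof}

\section{Proof under the relative cohomology assumption}\label{sec:H}

Cohomology has real coefficients in this section, and $H_G^*$ denotes the cohomology of the Borel construction.

\subsection{Localization}

\begin{lemma}\label{lem:localize}
Assume \textup{(H)}. Every neighborhood of $K$ contains a compact connected smooth domain $L$ with a class $h\in H^2(L,\partial L)$ such that $\langle h^k,[L]\rangle\neq0$ and $h$ pulls back to zero on $(p^{-1}L,p^{-1}\partial L)$. Consequently \textup{(H)} implies \textup{(E)}.
\end{lemma}

\begin{proof}
The class $h^k$ pairs nontrivially with a relative cycle whose boundary is a compact subset of $U\setminus K$. This boundary misses a small compact smooth neighborhood of $K$. Restrict $h$ to a component $L$ of that neighborhood on which $h^k$ is nonzero.

Given $\Omega$, choose $L\subset\Int\Omega$ and extend $h$ by zero from one half of $D\Omega$. The folding map lifts to a map from the universal cover of each component of $D\Omega$ to $\wt U$. So the extended class vanishes on these covers. Having degree two, it comes from the fundamental group, and its $k$th power is nonzero.
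\end{proof}

This completes the proofs of Theorems~\ref{thm:main}(i) and~\ref{thm:local}.

\subsection{Doubly essential domains}

Let $K$ be a compact connected smooth domain with nonempty boundary in the interior of a connected oriented manifold $M$. Let $\wt K$ be a component of its preimage in the universal cover $\wt M$. Write $G$ for the stabilizer of $\wt K$ and $V$ for its set of boundary components. Since $\wt M$ is simply connected, each $v\in V$ is the frontier of its own component $A_v$ of $\wt M\setminus\Int\wt K$.

Let $\cG$ be the complete graph on $V$, and let $\cC$ be the cone on $\cG$. Choose a $G$-map $\phi_0:\wt M\to\cC$ with $\phi_0(A_v)=v$. We call $K$ \emph{doubly essential in $M$} if some $c\in H^n_G(\cC,\cG)$ satisfies
\begin{equation}\label{eq:doubly}
 \langle\phi_0^*c,[K,\partial K]\rangle\neq0.
\end{equation}

\begin{lemma}\label{lem:doubly}
Let $n\geq4$. The domain $K$ is doubly essential in $M$ in each of the following cases.
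\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item $n=2k$, and some $h\in H^2(K,\partial K)$ with $h^k\neq0$ pulls back to zero on $(\wt K,\partial\wt K)$.
\item $K$ is the complement of an open ball in a rationally essential closed manifold $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $A=\bigcup A_v$. Both $(\wt M,A)$ and $(\cC,V)$ have $H^0=0$, and $\phi_0$ identifies their first cohomology groups with $\R^V/\R$. Also $H^2(\cC,V)=0$. The spectral sequences of the Borel constructions therefore give an exact sequence
\[
 H^2_G(\cC,V)\xrightarrow{\ \phi_0^*\ }H^2_G(\wt M,A)\longrightarrow H^2(\wt M,A).
\]
By excision, $h=\phi_0^*\bar h$ for some $\bar h\in H^2_G(\cC,V)$.

Cover $\cG$ by a small invariant neighborhood $U_0$ of $V$ and the union $U_1$ of the open edges. The image of $\bar h$ in $H^2(G)$ vanishes on each vertex stabilizer. An edge stabilizer has a subgroup of index at most two which fixes a vertex, so the image vanishes on it as well. Hence this image lifts to some $h'\in H^2_G(\cC,U_1)$. Since $k\geq2$, the product $c=\bar h\cup(h')^{k-1}$ lies in $H^n_G(\cC,U_0\cup U_1)=H^n_G(\cC,\cG)$. It restricts to $\bar h^k\in H^n_G(\cC,V)$, which proves \eqref{eq:doubly}.

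(ii) Here $G=\pi_1N$ acts freely on $V$, hence with finite stabilizers on the graph $\cG$. Thus $H^n_G(\cC,\cG)=H^n(G)$, and \eqref{eq:doubly} is the pairing with $[N]$.
\end{proof}

By Lemmas~\ref{lem:localize} and~\ref{lem:doubly}, the following result implies Theorems~\ref{thm:main}(ii) and~\ref{thm:sums}.

\begin{theorem}\label{thm:finite}
Let $n\geq4$, and let $K_i\subset X^\circ$ be compact connected smooth domains tending to infinity in $X$. Suppose that each $K_i$ is doubly essential in every compact connected smooth domain $M\subset X^\circ$ containing it in its interior. Then no complete metric on $X$ has $\Sc\geq0$ outside a compact set.
\end{theorem}

The rest of this section proves Theorem~\ref{thm:finite}. Suppose that $g$ is such a metric. Outside a ball there is a strictly superharmonic function $u$ with $1\leq u\leq2$, obtained by summing small multiples of Dirichlet Green potentials. Replacing $g$ near infinity by $u^{4/(n-2)}g$, we may assume that $\Sc>0$ outside a compact set.

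\subsection{Comparison domains}

Choose a compact connected smooth domain $X_0$ whose interior contains $X\setminus X^\circ$ and $\{\Sc\leq0\}$. After passing to a subsequence, the $K_i$ are disjoint and lie in one component of $X\setminus X_0$. Let $Y\subset\partial X_0$ be the frontier of this component. Fix a collar of $Y$ in it, disjoint from the $K_i$, and let $t$ be the $g$-distance to $Y$. The normal geodesics of this collar are called \emph{vertical}. Choose a smooth $P>0$ on $X$ which equals $\Sc$ outside $X_0$.

Let $m$ be a large integer. Proposition~\ref{prop:complete} gives a connected domain on which $Q_P$ is positive definite and whose interior contains $X_0$, the collar, $K_1,\dots,K_m$, and paths joining the last two kinds of sets outside $X_0$. For small $\epsilon>0$, the form $Q_P(\varphi)-2\epsilon\int_\partial\varphi^2$ is still positive definite. Let $\varphi>0$ be its first eigenfunction. The metric $\varphi^{4/(n-2)}g$ has strictly mean convex boundary, and has positive scalar curvature outside $\Int X_0$. The eigenvalue is bounded above by the Dirichlet eigenvalue of a fixed ball. After normalization, the Harnack and Schauder estimates therefore bound $\log\varphi$ and all its derivatives on the collar, independently of $m$.

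Remove $\Int X_0$ from the domain, and let $M$ be the component containing $Y$ and $K_1,\dots,K_m$. Multiply its metric by $\exp(2\delta\Phi(t/\delta))$. Here $\delta>0$ is small, and $\Phi$ is a fixed function supported in $[0,1)$ with $-\Phi'(0)$ large. The resulting metric $g_m$ has the following properties.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.4em]
\item $\partial M$ is strictly mean convex, and $\Sc>0$ outside $\{t<\delta\}$.
\item On the collar, $g_m=e^{2w}g$, where $w$ is bounded in $C^1$ independently of $m$ and $\delta$. For fixed $\delta$, all derivatives of $w$ are bounded independently of $m$.
\end{enumerate}
We choose $\delta$, independently of $m$, in Section~\ref{sec:slabs}.

\subsection{Least area walls}

Let $\Gamma=\pi_1M$. The lifts of $\partial K_1,\dots,\partial K_m$ cut $\wt M$ into pieces. Their dual graph is a tree $T$ on which $\Gamma$ acts. Attach an exterior collar to $M$, and let $f_0$ send each point to the vertex of its piece, extended over the exterior collars.

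Let $f$ be a measurable equivariant map to the vertices of $T$ which equals $f_0$ on the exterior collars. For an oriented edge $e$, let $E_e(f)$ be the preimage of the half-tree to which $e$ points. The sum of the $g_m$-perimeter measures of these sets, taken over unoriented edges, is $\Gamma$-invariant. Let $\mathcal A(f)$ be its mass on the quotient.

\begin{lemma}\label{lem:walls}
There is a minimizer $f$ of $\mathcal A$. Each $E_e=E_e(f)$ minimizes perimeter in small balls among the sets which agree with it outside $\wt M$. The walls $\partial E_e$ avoid $\partial\wt M$ and form a locally finite family. The map $f$ takes finitely many values on compact sets.
\end{lemma}

\begin{proof}
Along a minimizing sequence $f_j$, a diagonal argument makes every $1_{E_e(f_j)}$ converge almost everywhere. The function
\[
 \dist_T(f_j,f_0)=\sum_e\bigl|1_{E_e(f_j)}-1_{E_e(f_0)}\bigr|
\]
descends to the quotient, vanishes on the exterior collars, and has total variation at most $\mathcal A(f_j)+\mathcal A(f_0)$. So it is bounded in $L^1$. By Fatou's lemma, at almost every point the limit sets differ from the sets $E_e(f_0)$ for only finitely many edges. They therefore determine a vertex. This defines $f$, which minimizes by lower semicontinuity.

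Let $B$ be a ball whose closure is disjoint from its translates. Orient the edges away from a root, so that any two sets $E_e$ are nested or disjoint. Replace each $E_e$ by the smallest perimeter minimizer which agrees with it outside $B\cap\wt M$. By submodularity, inclusions and disjointness are preserved. The same $L^1$ bound shows that the new sets define a map to the vertices on $B$. Extend the change equivariantly. It would decrease $\mathcal A$ unless every $E_e$ was already minimizing.

The walls avoid $\partial\wt M$ by (M1) and the maximum principle. The density estimate and the finiteness of $\mathcal A(f)$ give local finiteness. The last assertion follows, since on a connected set meeting finitely many walls, $f$ changes sides for only finitely many edges.
\end{proof}

Fix $i\leq m$. Use the notation $\wt K,G,V,A_v$ for $K=K_i$, and let $o\in T$ be the vertex of $\wt K$. The edges leaving $o$ correspond to the elements $v\in V$, and the sets $E_v$ are pairwise disjoint. Put
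\[
 \wt\Omega=\wt M\setminus\bigcup_{v\in V}\overline{E_v},\qquad \Omega=\wt\Omega/G\subset\wt M/G .
\]
Up to a null set, $\wt\Omega=f^{-1}(o)$.

Over a compact fundamental domain, the segments $[f_0(x),f(x)]$ lie in a finite subtree. Hence the points $x$ for which this segment contains $o$ lie in a $G$-cocompact set. Outside that set, $E_v$ and $A_v$ agree. In particular $\overline\Omega$ is compact.

By Simon's strict maximum principle \cite{Simon}, nested minimizing boundaries which meet coincide near the common point. So near a point of $\overline{E_v}\cap\overline{E_w}$, with $v\ne w$, the sets $E_v$ and $E_w$ are complementary. Consequently no three of the sets $\overline{E_v}$ meet. Moreover, near each of its boundary points, $\wt\Omega$ is the complement of a single $\overline{E_v}$. We give that point the \emph{label} $v$.

\subsection{Thin slabs}\label{sec:slabs}

By (M2), the sets $E_e$ are almost minimizers for $g$ in the collar, with constants independent of $m$ and $\delta$. Their boundaries lie on one side of $Y$. Fix $\delta=\delta_1/20$, with $\delta_1$ as in (R3). Every wall meeting $\{t\leq20\delta\}$ is then locally a single graph over $Y$ of slope at most $1/100$. These graphs are minimal for $g_m$. By (M2) and the Schauder estimates, their derivatives are bounded independently of $m$.

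The sets $\Omega$ for $i=1,\dots,m$ project injectively to disjoint subsets of $M$. We choose $i$ such that the part of $\Omega$ over the collar has volume at most $C/m$.

By the slope bound, the midpoint of a vertical segment of length $\ell$ in $\wt\Omega\cap\{t\leq15\delta\}$ is the center of a ball of radius $\ell/4$ in $\wt\Omega$. Hence $\ell\leq\tau:=Cm^{-1/n}$. For large $m$, each point of $\wt\Omega\cap\{t\leq10\delta\}$ thus lies on a vertical segment of length at most $\tau$ which joins two walls. Its two endpoints have \emph{different} labels, because a wall crosses the vertical line only once. Let $\Sigma\subset\partial\Omega$ be the set of lower endpoints with $t<10\delta$. We call the region covered by the segments over $\Sigma$ the \emph{slab}.

\begin{lemma}\label{lem:cut}
For large $m$, there is a compact domain $\Omega'\subset\overline\Omega$ with the following properties.
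\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item Its boundary is smooth, except along a closed submanifold of codimension two where two faces meet at the angle $\pi/3$.
\item The form $Q_{\Sc}$ is positive definite on $\Omega'$.
\item The complement of the interior of its preimage $\wt\Omega'$ is the union of an equivariant, locally finite family of closed sets $E_v'$, $v\in V$, no three of which meet. Outside a $G$-cocompact set, and near $\partial\wt M$, we have $E_v'=A_v$.
\item The faces of $\wt\Omega'$ are equivariantly labeled by $V$. A face with label $v$ lies in $E'_v$, and the two faces at a corner have different labels.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite smooth partition of unity $\{\chi_j\}$ on $Y$, with supports in balls of radius $\delta$. Fix $c_0\in(0,1)$ which is a regular value of every partial sum of the $\chi_j$. Lift each $\chi_j$ to those sheets of $\Sigma$ over its ball which meet $\{t\leq3\delta\}$, and let $\chi$ be the sum of all these lifts. Then $\chi=1$ where $t\leq3\delta$, and $\chi=0$ where $t\geq5\delta$. On balls of a fixed size, $\chi$ is the pullback of a partial sum. So $Z=\{\chi=c_0\}$ is a closed hypersurface of $\Sigma$, with a tubular neighborhood whose size and geometry are controlled independently of $m$.

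Let $d$ be the signed distance from $Z$ in $\Sigma$, positive where $\chi<c_0$. Let $s$ be the normal distance from $\Sigma$ into the slab. For a large constant $C_1$ and then a small constant $c_1$, both independent of $m$, the region below the hypersurface
\[
 s=\sqrt3\,(d-C_1d^2),\qquad 0\leq d\leq c_1,
\]
is strictly mean convex along it. This hypersurface meets $\Sigma$ along $Z$ at the angle $\pi/3$. For small $\tau$, it crosses the upper wall transversally at $d=O(\tau)$. We now fix such an $m$.

Remove the part of the slab over $\{\chi\geq c_0\}$ and the part above this hypersurface. This removes every point with $t\leq2\delta$, so $\Sc>0$ on the closure of what remains. Round off the convex corner on the upper wall. The singular set of $\partial\Omega$ is disjoint from the slab, and we round it off by Lemma~\ref{lem:smooth}. The negative part of $H$ can be made uniformly as small as we like. It is supported in a fixed region away from the singular set, where the trace inequality holds uniformly. This gives (i) and (ii).

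Give the removed part of the slab, and the new face, the label of the upper wall. Give the parts removed near the singular set the label of the adjacent wall. Let $E'_v$ be the union of $\overline{E_v}$ and the closure of the removed parts with label $v$. Then (iii) and (iv) hold.
\end{proof}

\subsection{The reflection group}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\cC_v\subset\cG$ consist of the points whose barycentric coordinate at $v$ is at least $1/2$. On $\wt M\setminus\Int\wt\Omega'$, take barycentric coordinates proportional to $(\epsilon-\dist(\cdot,E_v'))_+$. For small $\epsilon$, Lemma~\ref{lem:cut}(iii) shows that they define a $G$-map to $\cG$. It sends $E_v'$ into $\cC_v$. Extend it to a $G$-map $\phi_1:\wt M\to\cC$.

The maps $\phi_0$ and $\phi_1$ agree near $\partial\wt M$ and outside a $G$-cocompact set, and there they take values in $V$. Since $G$ acts freely on $\wt M$ and $\cC$ is contractible, they are equivariantly homotopic relative to these regions. For $c$ as in \eqref{eq:doubly}, they therefore define the same compactly supported class on the interior of $\wt M/G$. Hence
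\begin{equation}\label{eq:survive}
 \langle\phi_1^*c,[\Omega',\partial\Omega']\rangle=\langle\phi_0^*c,[K,\partial K]\rangle\neq0.
\end{equation}

Consider the Coxeter group
\[
 W=\langle s_v\ (v\in V)\mid s_v^2=1,\ (s_vs_w)^3=1\ (v\neq w)\rangle
\]
and its subgroup $W^+$ of elements of even length. The group $G$ acts on $W$ by permuting the generators. Put $\widehat G=W^+\rtimes G$, and define
\[
 F=(W\times\wt\Omega')/\!\sim,\qquad \mathcal U=(W\times\cC)/\!\sim .
\]
Here $(\omega s_v,x)\sim(\omega,x)$ if $x$ lies in a face with label $v$, respectively in $\cC_v$.

Six chambers meet around each corner, so $F$ is a manifold. The group $\widehat G$ acts on it properly and cocompactly, preserving an orientation, and $F/\widehat G=D\Omega'$. By Lemmas~\ref{lem:cut} and~\ref{lem:reflect}, $F$ has an invariant metric of positive scalar curvature.

Any three generators of $W$ generate an infinite group, so the nerve of $W$ is $\cG$. Thus $\mathcal U$ is the Davis complex of $W$, which is contractible \cite[Chapter~8]{Davis}; for infinite $V$, take the union over finite subsets. The map $\phi_1$ induces an equivariant map $F\to\mathcal U$.

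Extend $c$ by zero to $\mathcal U/W^+=\cC\cup_\cG\cC$, and pull it back to $H^n_{\widehat G}(\mathcal U)=H^n(\widehat G)$. Its image in $H^n_{\widehat G}(F)=H^n(D\Omega')$ is the extension of $\phi_1^*c$ by zero from one half. By \eqref{eq:survive} this image is nonzero, which contradicts Theorem~\ref{thm:proper}.
\end{proof}

\appendix

\section{Smoothing singular sets and corners}\label{app:smooth}

The first lemma elaborates Gromov's method of pushing a singular boundary inward \cite{Plateau}.

\begin{lemma}\label{lem:smooth}
Let $E$ be a relatively compact almost minimizer with singular set $S$. Suppose that $\partial E\setminus S$ is smooth and has $H\geq0$ near $S$. Every neighborhood $O_1$ of $S$ contains a neighborhood $O$ for which there are compact smooth domains $\Omega_j\subset\overline E$ with the following properties. They agree with $\overline E$ outside $O_1$. They converge to $\overline E$ smoothly on compact sets disjoint from $S$. They have $H>0$ on $\partial\Omega_j\cap O$.
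\end{lemma}

\begin{proof}
We may assume $S\neq\varnothing$, so $n\geq8$. Call a function \emph{$(n-1)$-convex} if its Hessian has positive trace on every tangent hyperplane. Its regular sublevel sets are then strictly mean convex.

\emph{A speed function.}
Let $d_p$ be the distance from $p$. The function $-(r^2+d_p^2)^{-(n-4)/2}$, cut off at a fixed small radius, has all these traces at least $c(r^2+d_p^2)^{-(n-2)/2}-C$. Cover $S$ by finitely many balls $B_{r_l}(p_l)$ with $\sum r_l^{n-2}$ small. The sum $\phi$ of the corresponding functions, with coefficients $r_l^{n-2}$, is $(n-1)$-convex near $S$. For large $A$, the function $w=e^{A\phi}$ therefore satisfies
\[
 \tr_{\nu^\perp}\nabla^2w+w\Ric(\nu,\nu)\geq c>0
\]
for all unit vectors $\nu$ over a neighborhood $O'\Subset O_1$ of $S$, on which also $H\geq0$. A hypersurface in $O'$ moving inward with speed $w$ obeys
\begin{equation}\label{eq:evolve}
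 \dot H=\tr_{\nu^\perp}\nabla^2w-H\,\nu w+\bigl(|\mathrm{II}|^2+\Ric(\nu,\nu)\bigr)w\geq c-C|H|.
\end{equation}

\emph{Barriers.}
Fix a neighborhood $O\Subset O'$ of $S$ and a small $\delta$. Let $d$ be the distance from $\partial E$ in the metric $w^{-2}g$, and let $x\in E\cap\overline O$ satisfy $\delta/2\leq d(x)\leq2\delta$. A nearest point $y\in\partial E$ is regular by (R2). Bend $\partial E$ slightly outward near $y$, keeping it tangent at $y$. Then $x$ is not focal for the bent hypersurface, and its normal exponential map defines a smooth function $d_x\geq d$ near $x$ with $d_x(x)=d(x)$.

Put $B=-\nabla^2d_x$ and $\nu=-\nabla d_x/|\nabla d_x|$ at $x$. By \eqref{eq:evolve}, Hessian comparison and the identity $|\nabla d_x|=1/w$,
\[
 \tr_{\nu^\perp}B\geq c_\delta>0,\qquad B\geq-C_\delta\,g,\qquad |B(\nu,\cdot)|\leq C_\delta,
\]
uniformly in $x$. Consider a hyperplane whose normal makes the angle $\arcsin s$ with $\nu$. The trace of $B+\lambda\,dd_x\otimes dd_x$ on it is at least $(1-s^2)c_\delta-C_\delta's+\lambda s^2w^{-2}$. So for a large $\lambda$ independent of $x$, the function $e^{-\lambda d_x}$ is $(n-1)$-convex near $x$. It touches $f=e^{-\lambda d}$ from below at $x$. In particular, $f$ is $(n-1)$-convex at the points of this shell in $O$ near which it is smooth.

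\emph{Regularization.}
Given a neighborhood $O''\Subset O$ of $S$, take $\delta$ so small that $f$ is smooth on the shell outside $O''$. We use Richberg's construction \cite[\S I.5.E]{Demailly} on $\{3\delta/4\leq d\leq3\delta/2\}$. At each point $x$ near which $f$ is not smooth, perturb $e^{-\lambda d_x}$ slightly on a small ball in $O''$, so that it exceeds $f$ at $x$ and is less than $f$ near the boundary of the ball. Finitely many of the regions where these functions exceed $f$ cover the nonsmooth set.

A regularized maximum of $f$ and these functions is smooth and uniformly close to $f$. It equals $f$ outside $O''$ and is $(n-1)$-convex in $O$. A regular level near $e^{-\lambda\delta}$ bounds a smooth domain in $E$ with $H>0$ in $O$. Outside $O''$, this level is a normal graph over $\partial E$ which tends smoothly to zero as $\delta\to0$. Cut the graph off between $O$ and the complement of $O_1$. Finally, let $O''$ shrink to $S$.
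\end{proof}

The second lemma is a form of the smoothing arguments in \cite{Miao,Billiards}.

\begin{lemma}\label{lem:reflect}
Let $\Omega$ be a compact Riemannian manifold of dimension $n\geq3$. Suppose that its boundary is smooth except along a closed, possibly empty, submanifold $Z$ of codimension two, where a lower and an upper face meet at the angle $\pi/3$. If $Q_{\Sc}$ is positive definite, then $\Omega$ has a metric of positive scalar curvature which extends smoothly under reflections in the faces.
\end{lemma}

\begin{proof}
The form $Q_{\Sc}$ is coercive on $H^1$. We make two changes of the metric, each of which changes it by $o(1)\|\varphi\|_{H^1}^2$.

Identify a neighborhood of $Z$ with a neighborhood of the edge in the product of $Z$ and a planar wedge of angle $\pi/3$, so that the two metrics agree along $Z$. Interpolate to the product metric within distance $\epsilon$ of $Z$. The metric changes by $O(\epsilon)$, and on this neighborhood $|\Sc|\leq C/\epsilon$ and $|H|\leq C$. The Sobolev and trace inequalities on the two-dimensional slices bound the change of $Q_{\Sc}$ by $C\epsilon^{1/2}\|\varphi\|_{H^1}^2$.

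Next write the metric near each face as $dx^2+g_x$, and replace it by $dx^2+g_{k(x)}$. Here $k=0$ near $0$, $k(x)=x$ for $x\geq\epsilon'$, $0\leq k'\leq2$, and $|k''|\leq C/\epsilon'$, with $\epsilon'\ll\epsilon$. Nothing changes near $Z$. In the collar, the new scalar curvature is $2k''H+O(1)$, where $H$ is the old mean curvature of the face. Since $\int k''=1$, it reproduces the old boundary term up to $o(1)\|\varphi\|^2_{H^1}$ as $\epsilon'\to0$.

The metric now extends smoothly under reflections, and its conformal Laplacian has positive first Neumann eigenvalue. The first eigenfunction also extends smoothly, and gives the required conformal factor.
\end{proof}

\section{Proper actions}\label{app:proper}

\begin{theorem}\label{thm:proper}
Let a countable discrete group $\Gamma$ act properly and cocompactly, by orientation-preserving isometries, on an oriented manifold $(F,g_0)$ of dimension $n\geq4$ with $\Sc>0$. Then the map $H_n(F/\Gamma;\Q)=H_n^\Gamma(F;\Q)\to H_n(\Gamma;\Q)$ is zero.
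\end{theorem}

For free actions this is Theorem~\ref{thm:OA}. The method below is that of \cite{OpenAI}, including the telescoping of inverse metrics, the logarithmic loss and the repeated passes. We give the analytic details because our action is not free. We quote the topological input.

\begin{theorem}[{\cite[Theorem~3.1]{OpenAI}}]\label{thm:data}
Let $N^n$, $n\geq2$, be a rationally essential closed Riemannian manifold, and put $\Gamma=\pi_1N$. There is $J>0$ such that the following exist for every large $R$:
\begin{itemize}[leftmargin=2em]
\item a closed oriented manifold $A$ with a principal $\Gamma$-cover $\widehat A$, such that $q=n+\dim A$ satisfies $\log q\leq JR$;
\item a smooth compactly supported map $v:(\wt N\times\widehat A)/\Gamma\to\R^q$ whose coordinates are $J/R$-Lipschitz along $\wt N$;
\item a relatively compact open set $O$ with $\|v\|_\infty>3$ on $\partial O$ and $\deg(v,O,0)\neq0$.
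\end{itemize}
Here $\|\cdot\|_\infty$ is the maximum norm of $\R^q$.
\end{theorem}

Let $\mu$ be the volume measure of $g_0$. All functions and metrics on $F$ below are bounded with all derivatives, and $\dv$ is the divergence with respect to $\mu$. For $g\geq g_0$, write $\mu=e^{-f}dv_g$ and
\[
 \cR(g)=\Sc_g+2\Delta f-|\nabla f|^2 .
\]

\begin{lemma}\label{lem:short}
Let $q\geq3$, $L,w>0$ and $g\geq g_*\geq g_0$, and let $v$ be a function with $|dv|_{g_*}\leq L$. There are a function $u$, a vector field $\xi$ and a metric $\bar g$ with $\bar g^{-1}=g^{-1}-\xi\otimes\xi$ such that
\[
 |u-v|<\frac{\pi w}2,\qquad |du|_{\bar g}\leq\frac L2,\qquad
 \cR(\bar g)\geq\cR(g)-\frac{200L^2\log q}{w^2}\bigl(|\xi|_{g_*}^2+q^{-2}\bigr).
\]
They depend smoothly and $\Gamma$-equivariantly on $(g,v)$.
\end{lemma}

\begin{proof}
Choose a smooth odd function $y(s)$ with $0<y'\leq1$, $y(1)=1/q$, and $y'=1$ on $[1,\infty)$. Then $s\leq1+y$ for $s\geq0$. Given $u$, put
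\[
 p=|\nabla u|_g,\quad \nu=\frac{\nabla u}p,\quad s=\frac{4p}L,\quad
 \omega=\frac1{\sqrt{1+y(s)^2}},\quad z=y(s)\,\omega,\quad \xi=z\nu .
\]
The field $\xi$ is a smooth function of $\nabla u$, and its derivative $\mathsf a$ with respect to $\nabla u$ is symmetric and positive definite. We have $|du|_{\bar g}=p\omega\leq L/2$. Also
\[
 \beta:=-\frac{d\log\omega}{d\log p}=\frac{syy'}{1+y^2}\in[0,2].
\]
Set $\eta=1/\log q$, $\Theta(z)=(z^2+q^{-2})^{(1-\eta)/2}$ and $\lambda=2L/(\eta w)$. We solve
\begin{equation}\label{eq:pde}
 \dv\xi=\lambda\,\Theta(z)\,\tau,\qquad \tau=\tan\frac{u-v}w,\qquad |u-v|<\frac{\pi w}2 .
\end{equation}

\emph{Existence.}
We use the continuity method in bounded H\"older spaces, replacing $v$ by $tv$ and starting from $u=0$. Since the geometry is bounded, the Omori--Yau principle lets us argue as if suprema were attained. At an extremum of $u-v$, ellipticity and $\Theta\geq1/q$ give $|\tau|\leq C$. Where $p>0$, we have $\nabla_\nu\xi=\mathsf a\nabla p$, and so
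\[
 \dv(\mathsf a\nabla p)=\nu(\dv\xi)+\tr(\nabla\xi\circ\nabla\nu)+z(\Ric+\nabla^2f)(\nu,\nu).
\]
The trace equals $p^{-1}\tr(\mathsf a\,\nabla^2u\,\Pi\,\nabla^2u)\geq0$, where $\Pi$ is the projection onto $\nu^\perp$. At a maximum of $p$, we therefore get
\[
 \lambda w^{-1}\Theta\,(1+\tau^2)(p-\nu v)\leq C.
\]
This bounds $p$. The equation is now uniformly elliptic, and all higher estimates follow \cite[Chapters~6 and~13]{GT}. The zeroth-order coefficient of the linearization is negative and bounded away from zero. This gives openness, uniqueness and smooth dependence. Equivariance follows from uniqueness.

\emph{The curvature.}
For a vector field $\zeta$, write $\mathcal D(\zeta)=2\zeta(\dv\zeta)+(\dv\zeta)^2$. Where $p>0$, the Gauss and Riccati equations for the level sets of $u$ give
\[
 \cR(g)=\cR^\top-\mathcal D(\nu)-|\mathrm{II}|^2-|\nabla^\top\log p|^2 .
\]
Here $\cR^\top$ is the weighted scalar curvature of a level set, with its induced metric and the measure $\mu/du$. Passing to $\bar g$ leaves $\cR^\top$ unchanged, and multiplies $\nu$, $\mathrm{II}$ and $p$ by $\omega$. In particular, it multiplies $\nabla^\top\log p$ by $1-\beta\in[-1,1]$.

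For a function $k$, write $k'=\nu k$. Then
\[
 \mathcal D(k\nu)=k^2\mathcal D(\nu)+2(k^2)'\dv\nu+(k^2)''-(k')^2 .
\]
Add these identities for $k=\omega$ and $k=z$, and use $\omega^2+z^2=1$. We obtain
\[
 \cR(\bar g)-\cR(g)\geq\mathcal D(\nu)-\mathcal D(\omega\nu)\geq\mathcal D(\xi)+(\nu z)^2 .
\]
Insert \eqref{eq:pde}. Since $0\leq z\,d\Theta/dz\leq(1-\eta)\Theta$, completing the square in $\nu z$ gives
\[
 \cR(\bar g)-\cR(g)\geq\eta\lambda^2\Theta^2\tau^2-\frac{2\lambda}w\,z\Theta\,(1+\tau^2)(\nu v-p)_+ .
\]
Now $z\leq\Theta$, $\nu v\leq L$ and $2\lambda L/w=\eta\lambda^2$. So the right side is nonnegative where $\nu v\leq p$, and is at least $-\eta\lambda^2z\Theta$ elsewhere.

Where $\nu v>p$, there are two cases. If $p\leq L/4$, then $z\leq1/q$. Otherwise $L|\nu|_{g_*}\geq\nu v>L/4$, and $z\leq4|\xi|_{g_*}$. Finally, $z\Theta\leq e\,(z^2+q^{-2})$ and $\eta\lambda^2=4L^2w^{-2}\log q$. This proves the estimate where $p>0$. In the interior of $\{p=0\}$ we have $\bar g=g$, and the remaining points follow by continuity.
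\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Replace $F$ by the universal cover of a component, and $\Gamma$ by the group of lifts of its stabilizer. Then $\Gamma=\pi_1(F\times_\Gamma E\Gamma)$ is finitely presented. Suppose that the map in the theorem is nonzero, and let $\sigma=\min\Sc>0$.

\emph{Transfer of the data.}
By Thom's theorem, a nonzero class in $H_n^\Gamma(F;\Q)$ is represented by a closed oriented manifold $N$. Since $n\geq4$, surgeries make $N$ connected with $\pi_1N=\Gamma$. Then $N$ is rationally essential, and there is a proper equivariant map $\phi:\wt N\to F$ of nonzero degree. Take the data of Theorem~\ref{thm:data}. The quotient $\mathcal Z=(F\times\widehat A)/\Gamma$ is a $q$-manifold, because $\Gamma$ acts freely on $\widehat A$.

Fix $x_0\in\wt N$ and a nonnegative $\chi\in C_c^\infty(F)$ whose translates sum to $1$. Define
\[
 v^\flat(x,\alpha)=\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}x)\,v(\gamma x_0,\alpha).
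\]
This descends to $\mathcal Z$. Its coordinates are $C/R$-Lipschitz along $F$, and its pullback under $\phi\times\mathrm{id}$ is $C/R$-close to $v$. Here $C$ is independent of $R$.

Let $R$ be large. At a point with $\|v^\flat\|_\infty\leq2$, the points $(\gamma x_0,\alpha)$ occurring in the sum lie in a ball in $\wt N\times\{\alpha\}$ of bounded radius. This ball can be taken to contain the preimages of the point, and $\|v\|_\infty<3$ on it. So it lies either inside or outside $O$. The points for which it lies inside form a compact, relatively open subset of $\{\|v^\flat\|_\infty\leq2\}$. Let $O^\flat$ be the part of this subset where $\|v^\flat\|_\infty<2$. Then $\|v^\flat\|_\infty=2$ on $\partial O^\flat$, and
\[
 \deg\phi\cdot\deg(v^\flat,O^\flat,0)=\deg(v,O,0)\neq0 .
\]

\emph{Shortening.}
For each $\alpha\in\widehat A$, apply Lemma~\ref{lem:short} on $F\times\{\alpha\}$ to the $q$ coordinates in turn, updating $g$ each time. Let $g_*$ be the metric at the start of this pass. The inverse metrics telescope, so $\sum_l\xi_l\otimes\xi_l\leq g_*^{-1}$, and hence $\sum_l|\xi_l|^2_{g_*}\leq n$. One pass thus halves all the Lipschitz bounds, and lowers $\cR$ by at most $200(n+1)L^2w^{-2}\log q$.

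Repeat the pass with $L_j=2^{-j}C/R$ and $w_j=(2/3)^j/6$, for $j=0,1,\dots$. Each coordinate moves by less than $1$ in total. The total loss in $\cR$ is $O(R^{-2}\log q)=O(R^{-1})$. Fix $R$, and with it $q$, so that this loss is less than $\sigma/2$.

Let $\epsilon>0$. After finitely many passes, we have a smooth equivariant family of metrics $g_\alpha$ with $\cR(g_\alpha)>\sigma/2$, and a map $u:\mathcal Z\to\R^q$ which is $\epsilon/2$-Lipschitz along $F$. Give $\mathcal Z$ the metric $g_\alpha\oplus\Lambda^2g_A$ and the product measure. As $\Lambda\to\infty$, the derivatives along $A$ tend to zero on compact sets. For large $\Lambda$, we therefore have $\cR>\sigma/3$ and $|du|\leq\epsilon$ on the closure of $O^\flat$. Write the measure as $e^{-f}$ times the volume measure, and add a factor $\T^l$ with the metric $e^{-2f/l}g_{\T^l}$. The scalar curvature becomes $\cR-|\nabla f|^2/l$, which exceeds $\sigma/4$ for large $l$.

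\emph{The contradiction.}
Over the unit ball, $u|_{O^\flat}$ is proper and has nonzero degree. Fix an embedded torus $\T^{q-1}$ in that ball with a tubular neighborhood of radius $3\theta$, where $\theta$ depends only on $q$. After a small translation, the torus is transverse to $u$. Let $Y\subset U\subset O^\flat$ be the preimages of the torus and of its tubular neighborhood.

By Lemma~\ref{lem:hypersurface}, the pair $(U\times\T^l,Y\times\T^l)$ satisfies (E). The $\theta/\epsilon$-neighborhood of $Y\times\T^l$ is relatively compact in $U\times\T^l$. Theorem~\ref{thm:local}(b), applied to a suitable component, gives $\sigma/4\leq\pi^2\epsilon^2/\theta^2$. This is false for small $\epsilon$.
\end{proof}

\end{document}
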